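# Syzygies of Adjoint Bundles on Algebraic Surfaces

Claude

*Autonomous unpublished manuscript*

**Introduction**
**1. Background material**
**2. General results on kernel bundles**
**3. Base-point-freeness and cohomology of line bundles on non-reduced curves**
**4. Syzygies of adjoint bundles**
**5. Koszul algebras**
**References**

## Introduction

The subject of this article is Mukai's conjecture on the syzygies of a smooth complex projective surface $X$. Given a very ample line bundle $L$ on $X$, consider
$$R(L)=\bigoplus_{n\ge 0}H^0(X,L^{\otimes n})$$
as a module over $S=\operatorname{Sym}H^0(X,L)$. One calls $L$ *normally generated* if $S\to R(L)$ is onto. It satisfies *property $N_p$* if moreover $\operatorname{Tor}_i^S(R(L),\mathbf C)$ is concentrated in degree $i+1$ for $1\le i\le p$. Thus $N_1$, or *normal presentation*, means that the ideal of $X$ is also generated by quadrics. A stronger condition than $N_1$ is that $R(L)$ be *Koszul*, that is, that $\mathbf C$ have a linear resolution over $R(L)$.

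Let $K$ be the canonical divisor of $X$. Mukai conjectured that $K+(p+4)A$ satisfies $N_p$ for every ample divisor $A$. We prove this, with the conjectured constant and for all $p$, whenever $A$ dominates a very ample divisor. No condition is imposed on the surface.

**Theorem** (Theorems 4.1 and 5.3). *Let $A$ be an ample divisor on $X$ which is numerically equivalent to the sum of a very ample divisor and an effective divisor. Let $P$ be nef. Then $K+(p+4)A+P$ satisfies $N_p$ for every $p\ge0$, and $R(K+5A+P)$ is Koszul.*

The effective divisor is arbitrary, and there is no bound on the least base-point-free multiple of such an $A$ (Example 4.5). The hypothesis holds as soon as $A^2>4A\cdot(K+3A_0)$ for some ample $A_0$. This gives a purely numerical statement for every polarized surface.

**Corollary** (Corollaries 4.4 and 5.4). *Let $A$ be any ample divisor on $X$, and put $\tau=K\cdot A/A^2$. Then $K+mA$ satisfies $N_p$ if*
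$$m\ge (p+4)(\lfloor4\tau\rfloor+13),$$
*and $R(K+mA)$ is Koszul if $m\ge5(\lfloor4\tau\rfloor+13)$.*

In particular, Mukai's conjecture holds up to a constant factor on any class of polarized surfaces whose sectional genus is at most proportional to the degree.

The model for these statements is the case of curves. On a curve of genus $g$, a line bundle of degree at least $2g+1+p$ satisfies $N_p$ by Green [G]. Its section ring is Koszul in degree at least $2g+2$ by Butler [B].

On surfaces, earlier work has mostly gone in two directions. The first restricts the surface. Butler obtained bounds for ruled surfaces. Gallego and Purnaprajna proved the case $p=1$ of the conjecture and the Koszul property on elliptic ruled surfaces [GP1], and later treated anticanonical rational surfaces [GP2]. Surfaces with numerically trivial canonical class are studied in [AKL].

The second direction restricts the polarization. When $A$ is very ample, $K+(p+3)A$ satisfies $N_p$ by Ein and Lazarsfeld [EL], and $R(K+4A)$ is Koszul by Pareschi [P]. The same bounds for $A$ ample and base-point-free are the subject of [BL]. To apply these results to an arbitrary ample $A$, one must first pass to a multiple without base points. The multiple supplied by the effective Matsusaka theorem [FdB] is of order $(\tau+4)^2A^2$. Our corollary is linear in $\tau$ and has no further dependence on $A^2$.

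Some hypothesis on $A$ is needed in the theorem: Caucci and Park [CP] have recently found a surface with an ample $A$ for which $K+5A$ is not normally generated. We do not settle whether a bound on $m$ depending on $p$ alone holds for all polarized surfaces.

Here is the idea of the proof. Write $A=H+Y$ with $H$ very ample and $Y$ effective. Subtracting $Y$ from an adjoint bundle exchanges a copy of $A$ for a copy of $H$, which brings us within reach of the method of [EL]. The price is a collection of vanishing statements on $Y$, a curve which may be reducible and highly non-reduced. The Hodge index theorem bounds the genus of every subcurve of $Y$. We show in Section 3 that this makes general line bundles on $Y$ behave much as they do on a smooth curve.

## 1. Background material

**Convention.** We work over $\mathbf C$, and $X$ is a smooth projective surface. Line bundles are written additively. For a globally generated vector bundle $\mathcal E$ on a projective scheme, the vector bundle $M_{\mathcal E}$ is defined by
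$$0\to M_{\mathcal E}\to H^0(\mathcal E)\otimes\mathcal O\to\mathcal E\to0.\tag{1.1}$$

We shall use four standard results. The first is Green's criterion for property $N_p$.

**Lemma 1.2** ([EL], §1). *A very ample line bundle $L$ satisfies $N_p$ if $H^1(\bigwedge^jM_L\otimes qL)=0$ for all $1\le j\le p+1$ and $q\ge1$.*

Let $B$ be an ample and base-point-free line bundle on a projective scheme. A coherent sheaf $\mathcal E$ is *$B$-regular* if $H^i(\mathcal E(-iB))=0$ for all $i\ge1$.

**Theorem 1.3** (Mumford; [La], §1.8). *If $\mathcal E$ is $B$-regular, then $\mathcal E$ is globally generated and has no higher cohomology, and $H^0(\mathcal E)\otimes H^0(B)\to H^0(\mathcal E\otimes B)$ is surjective.*

**Theorem 1.4** (Reider [R]). *If $A$ is ample and $P$ is nef on $X$, then $K+3A+P$ is base-point-free and $K+4A+P$ is very ample.*

**Theorem 1.5** ([S], Theorem 5.1). *If $D$ is an ample $\mathbf Q$-divisor on $X$, then $H^i(K+\lceil D\rceil)=0$ for $i\ge1$.*

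For integral $D$ this is Kodaira vanishing. On a surface, no normal crossing hypothesis is needed for the fractional part.

**Observation 1.6.** *If $H$ is ample and $D\cdot H>0$, then $H^2(K+D)=0$ by Serre duality. Also, the vanishing of $H^2$ on a surface, and of $H^1$ on a curve, passes to quotient sheaves.*

## 2. General results on kernel bundles

The following proposition isolates the part of the method of [EL] that we need. Its hypotheses concern $H^2$ only, so in our applications they can be checked by computing degrees.

**Proposition 2.1.** *Let $H$ be very ample on $X$ and let $\mathcal E$ be an $H$-regular vector bundle. There is an exact sequence*
$$0\to\mathcal S\to W\otimes\mathcal O_X(-H)\to M_{\mathcal E}\to0,$$
*with $W$ a vector space, such that $H^2(\mathcal S\otimes G)=0$ for every line bundle $G$ satisfying*
$$H^2(G-2H)=0\qquad\text{and}\qquad H^2\big(\mathcal E\otimes(G-K-4H)\big)=0.$$

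*Proof.* Embed $X$ in $\mathbf P^r$ by $|H|$. Let $\mathcal M$ be the kernel of $H^0(\mathcal E)\otimes\mathcal O_{\mathbf P^r}\to\mathcal E$. The cohomology sequence shows that $\mathcal M(1)$ is $\mathcal O(1)$-regular. Repeating this with $\mathcal M(1)$ in place of $\mathcal E$, we get a presentation
$$W'\otimes\mathcal O_{\mathbf P^r}(-2)\to W\otimes\mathcal O_{\mathbf P^r}(-1)\to\mathcal M\to0.$$

Let $\mathcal C$ be the conormal bundle of $X$. The surjection $\mathcal M|_X\to M_{\mathcal E}$ has kernel $\mathcal Tor_1^{\mathbf P^r}(\mathcal E,\mathcal O_X)=\mathcal C\otimes\mathcal E$. Hence the kernel $\mathcal S$ of $W\otimes\mathcal O_X(-H)\to M_{\mathcal E}$ fits in an exact sequence
$$W'\otimes\mathcal O_X(-2H)\to\mathcal S\to\mathcal C\otimes\mathcal E\to0.$$

If $r=2$, then $\mathcal C=0$. Otherwise $\mathcal C^*(-H)$ is a quotient of $T_{\mathbf P^r}(-1)|_X$. It is therefore globally generated, of rank $r-2$ and determinant $K+3H$. Consequently
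$$\mathcal C(K+4H)\cong\textstyle\bigwedge^{r-3}\big(\mathcal C^*(-H)\big)$$
is globally generated, and $\mathcal C\otimes\mathcal E$ is a quotient of a sum of copies of $\mathcal E(-K-4H)$. Now apply Observation 1.6. □

Next we compare the kernel bundles of $\mathcal E$, of $\mathcal E(-Y)$ and of $\mathcal E|_Y$.

**Lemma 2.2.** *Let $Y$ be an effective divisor and $\mathcal E$ a vector bundle on $X$. Suppose that $\mathcal E'=\mathcal E(-Y)$ and $\mathcal E|_Y$ are globally generated, and that $H^1(\mathcal E')=0$. Put $U=H^0(\mathcal E|_Y)$. Then $\mathcal E$ is globally generated, and the following hold.*

(2.2.1) *The bundle $M_{\mathcal E}|_Y$ is the direct sum of $M_{\mathcal E|_Y}$ and a trivial bundle.*

(2.2.2) *There are exact sequences, with $Q$ locally free,*
$$0\to M_{\mathcal E'}\to M_{\mathcal E}\to Q\to0,\qquad 0\to U\otimes\mathcal O_X(-Y)\to Q\to M_{\mathcal E|_Y}\to0.$$

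(2.2.3) *If $\mathcal E$ is a line bundle, then for every $j\ge0$ there is an exact sequence*
$$0\to\textstyle\bigwedge^jU\otimes\mathcal O_X(-Y)\to\bigwedge^jQ\to\bigwedge^j_{\mathcal O_Y}M_{\mathcal E|_Y}\to0.$$

*Proof.* The sequence $0\to H^0(\mathcal E')\to H^0(\mathcal E)\to U\to0$ is exact. This gives the global generation of $\mathcal E$ and (2.2.1).

Let $Q$ be the kernel of $U\otimes\mathcal O_X\to\mathcal E|_Y$. It is locally free because $Y$ is a Cartier divisor. The snake lemma gives the first sequence of (2.2.2). The second follows by factoring $U\otimes\mathcal O_X\to\mathcal E|_Y$ through $U\otimes\mathcal O_Y$.

Suppose that $\mathcal E$ is a line bundle, and let $f$ be a local equation of $Y$. Locally $U\otimes\mathcal O_X$ has a basis $u_0,\dots,u_n$ such that $fu_0,u_1,\dots,u_n$ is a basis of $Q$. Thus $\bigwedge^jQ$ contains $f\cdot\bigwedge^jU\otimes\mathcal O_X$, and its image in $\bigwedge^jU\otimes\mathcal O_Y$ is $\bigwedge^jM_{\mathcal E|_Y}$. □

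Note that only one copy of $Y$ appears in (2.2.3), whatever the value of $j$. This is what will allow us to reach Mukai's constant.

## 3. Base-point-freeness and cohomology of line bundles on non-reduced curves

In this section $A=H+Y$, where $A$ is ample, $H$ is very ample and $Y$ is a nonzero effective divisor. A *subcurve* is a divisor $Y'$ with $0<Y'\le Y$. The letter $C$ denotes a reduced irreducible component of $Y$.

For a line bundle $G$ on $Y$ we set
$$e_C(G)=2\deg_CG-(K+A)\cdot C,\qquad d_C(G)=\deg_CG-(K+A)\cdot C.$$
We write $e(G)\ge n$ or $d(G)\ge n$ when the inequality holds for every $C$. The definitions give
$$e_C(B)+e_C(G-B)=2d_C(G),\tag{3.0.1}$$
$$d(K+aA+bH+P)\ge a+b-1\quad\text{for } a\ge1,\ b\ge0,\ P\text{ nef}.\tag{3.0.2}$$

A *point divisor* on $C$ is the Cartier divisor cut on $Y$ by a smooth curve germ meeting $C$ transversally at a smooth point of $Y_{\rm red}$. It has degree $1$ on $C$ and degree $0$ on the other components. In particular, $Y$ carries line bundles of every multidegree.

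**Lemma 3.1.** *Let $G$ be a line bundle on $Y$ and let $Y'$ be a subcurve. If $e(G)\ge0$, then $\chi(G|_{Y'})\ge1$. If $e(G)\ge2$, then $\chi(G|_{Y'})\ge2$.*

*Proof.* We have $0<A\cdot Y'\le A\cdot Y<A^2$. The Hodge index theorem gives
$$Y'^2\le\frac{(A\cdot Y')^2}{A^2}<A\cdot Y'.$$
If $Y'=\sum n_CC$, then Riemann–Roch and adjunction yield
$$2\chi(G|_{Y'})=2\sum n_C\deg_CG-K\cdot Y'-Y'^2\ \ge\ 1+\sum n_Ce_C(G).\qquad\square$$

Put $\Lambda=H^1(\mathcal O_Y)$. Exponentiating Čech cocycles, we attach to each line bundle $G$ on $Y$ a holomorphic family $G_v=G\otimes\exp(v)$, $v\in\Lambda$, of constant multidegree. A statement holds for *general* $v$ if it holds outside a proper closed analytic subset of $\Lambda$.

The passage to a minimal subcurve in the next proof is the device of [CFHR]. General line bundles on exceptional curves of surface singularities were studied in [NN].

**Proposition 3.2.** *Suppose that $\chi(G|_{Y'})\ge s$ for every subcurve $Y'$. Then, for each $y\in Y$, the set*
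$$\Sigma_y=\{v\in\Lambda:\ H^1(Y,\mathfrak m_y\otimes G_v)\ne0\}$$
*has codimension at least $s$ in $\Lambda$.*

*Proof.* Let $\Sigma$ be an irreducible component of $\Sigma_y$. For a subcurve $Y'$, write $\mathcal I_{Y'}=\mathfrak m_y\mathcal O_{Y'}$. Choose $Y'$ minimal such that $H^1(\mathcal I_{Y'}\otimes G_v)\neq0$ for all $v\in\Sigma$. By semicontinuity we can fix a smooth point $v$ of $\Sigma$ with two properties:

- the dimension of this group is constant on $\Sigma$ near $v$;
- $H^1(\mathcal I_{Y''}\otimes G_v)=0$ for every subcurve $Y''<Y'$.

Put $\mathcal H=\mathcal Hom(\mathcal I_{Y'}\otimes G_v,\omega_{Y'})$. Since $\mathcal I_{Y'}$ is Cohen–Macaulay, duality gives
$$H^i(\mathcal H)=H^{1-i}(\mathcal I_{Y'}\otimes G_v)^*.\tag{3.2.1}$$
Choose a nonzero $t\in H^0(\mathcal H)$.

We claim that $t$ generates $\mathcal H$ at each generic point of $Y'$. Suppose that this fails for a component $C$, and put $Y''=Y'-C$. The composite of $t$ with $\omega_{Y'}\to\omega_{Y'}|_C$ vanishes generically, hence vanishes. So $t$ takes values in $\omega_{Y''}\subset\omega_{Y'}$, and in particular $Y''\ne0$. As $\omega_{Y''}$ has no nonzero subsheaf of finite length, $t$ factors through $\mathcal I_{Y''}\otimes G_v$. By duality this contradicts the choice of $v$.

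Thus $t:\mathcal O_{Y'}\to\mathcal H$ has a cokernel of finite length. Therefore the composite
$$\Lambda\to H^1(\mathcal O_{Y'})\xrightarrow{\ t\ }H^1(\mathcal H)\tag{3.2.2}$$
is surjective.

On the other hand, $h^0(\mathcal H\otimes\exp(v-v'))$ is constant for $v'\in\Sigma$ near $v$. By Grauert's theorem, $t$ extends to a family of sections over a neighborhood of $v$ in $\Sigma$. Up to sign, the obstruction to extending $t$ to first order in a direction $\theta\in\Lambda$ is the image of $\theta$ under (3.2.2). Hence the tangent space $T_v\Sigma$ lies in the kernel of (3.2.2). Using (3.2.1), we conclude that
$$\operatorname{codim}\Sigma\ge h^1(\mathcal H)=h^0(\mathcal I_{Y'}\otimes G_v)\ge\chi(\mathcal I_{Y'}\otimes G_v)+1\ge\chi(G|_{Y'})\ge s.\qquad\square$$

**Corollary 3.3.** *Let $G$ be a line bundle on $Y$ and let $v$ be general.*

(3.3.1) *If $e(G)\ge0$, then $H^1(G_v)=0$, and $G_v=\mathcal O_Y(D_0)$ for an effective Cartier divisor $D_0$.*

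(3.3.2) *If $e(G)\ge2$, then $G_v$ is moreover ample and base-point-free.*

*Proof.* If $v\notin\Sigma_y$, then $H^1(G_v)=0$ and $G_v$ is generated at $y$.

Suppose that $e(G)\ge0$, and choose a point $y$ on each component. By Lemma 3.1 and Proposition 3.2, a general $v$ lies in none of the corresponding sets $\Sigma_y$. A general section of $G_v$ is then nonzero at all these points. It is a non-zero-divisor, because $Y$ has no embedded points.

If $e(G)\ge2$, every $\Sigma_y$ has codimension at least $2$. The analytic set $\{(v,y):v\in\Sigma_y\}$ then has dimension less than $\dim\Lambda$, and it is proper over $\Lambda$. A general $v$ is outside its image, so $G_v$ is base-point-free. Finally, $\chi(G|_C)\ge2$ forces $\deg_CG>0$ for every $C$, so $G_v$ is ample. □

We shall need nonspecial divisors which split into point divisors. If $C$ has multiplicity $n$ in $Y$, a point divisor on $C$ has length $n$ and depends only on the $(n-1)$-jet of the germ defining it. So the point divisors on $C$ form a flat family parametrized by an irreducible variety.

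For a nonnegative multidegree $\delta=(\delta_C)$, it follows that there is an irreducible variety $\mathcal D(\delta)$ parametrizing ordered collections of disjoint point divisors, $\delta_C$ of them on $C$. We identify a collection with its sum.

**Lemma 3.4.** *Let $G$ and $T$ be line bundles on $Y$, let $\delta$ be the multidegree of $G$, and let $\epsilon=\pm1$. If $e(G)\ge0$ and $e(T+\epsilon G)\ge0$, then $\delta$ is nonnegative and $H^1(T+\epsilon D)=0$ for general $D\in\mathcal D(\delta)$.*

*Proof.* By (3.3.1), for general $v$ we have both $G_v=\mathcal O_Y(D_0)$ with $D_0$ effective and $H^1(T+\epsilon D_0)=0$.

Near each point of $D_0$, replace a local equation $f$ of $D_0$ by $f-\lambda$. For small $\lambda\in\mathbf C$ this defines a holomorphic family of Cartier divisors $D_\lambda$ on $Y$. For small general $\lambda$, the level curves $f=\lambda$ meet $Y_{\rm red}$ transversally at smooth points. So $D_\lambda\in\mathcal D(\delta)$, and $H^1(T+\epsilon D_\lambda)=0$ by semicontinuity. Since $\mathcal D(\delta)$ is irreducible, the lemma follows. □

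We can now prove a version of Green's theorem on $Y$. For normal generation on non-reduced curves see [Fr], and for higher syzygies of reducible curves see [Ra]. Evaluating a syzygy at general points, as we do below, goes back to Green's vanishing theorem [G].

**Proposition 3.5.** *Let $j\ge0$, and let $L$ and $G$ be line bundles on $Y$ with $L$ base-point-free. If $d(L)\ge j+2$ and $d(G)\ge j+2$, then*
$$H^1(Y,\textstyle\bigwedge^jM_L\otimes G)=0.$$

*Proof.* Put $k=j+1$, $V=H^0(L)$ and $T=\omega_Y+L-G$.

We first choose a divisor. Let $\delta$ be the multidegree such that $e_C(L-D)\in\{0,1\}$ for every $C$ when $D$ has multidegree $\delta$. If the degrees of $Z$ fall short of $\delta$ by at most $k$, then $e_C(L-Z)\le2k+1$. By (3.0.1),
$$e(Z)\ge1\qquad\text{and}\qquad e(G-L+Z)\ge1.$$

Forgetting some of the point divisors gives dominant maps between the varieties $\mathcal D$. Hence, by Lemma 3.4, a general $D=D_1+\dots+D_n$ in $\mathcal D(\delta)$ has the following two properties.

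(3.5.1) $H^1(L-D)=0$.

(3.5.2) $H^0(T-Z)=H^1(G-L+Z)^*=0$ whenever $Z$ is obtained from $D$ by omitting at most $k$ of the $D_i$.

Put $W_i=H^0(L|_{D_i})^*$. By (3.5.1) we can write
$$V^*=W_0\oplus W_1\oplus\dots\oplus W_n$$
for some complement $W_0$. Fix a basis of $V^*$ compatible with this decomposition.

Let $\sigma\in V^*\otimes H^0(L)$ be the tautological section, which vanishes nowhere. Exterior multiplication by $\sigma$ embeds $\bigwedge^jM_L^*\otimes(-L)$ in $\bigwedge^kV^*\otimes\mathcal O_Y$. By duality, an element of $H^1(\bigwedge^jM_L\otimes G)^*$ is therefore an element
$$w\in\textstyle\bigwedge^kV^*\otimes H^0(T)$$
which is locally of the form $\sigma\wedge w'$.

Consider a monomial of degree $k$ in the chosen basis, and let $t\in H^0(T)$ be its coefficient in $w$. The monomial involves at most $k$ of the spaces $W_1,\dots,W_n$. Let $Z$ be the sum of the $D_i$ corresponding to the remaining ones. The restriction $\sigma|_Z$ lies in
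$$\Big(\bigoplus_{D_i\le Z}W_i\Big)\otimes H^0(L|_Z).$$
So every monomial occurring in $w|_Z$ involves one of these remaining spaces. Hence $t|_Z=0$, and $t=0$ by (3.5.2). As the monomial was arbitrary, $w=0$. □

## 4. Syzygies of adjoint bundles

**Theorem 4.1.** *Let $A$ be an ample divisor on $X$, numerically equivalent to $H+Y$ with $H$ very ample and $Y$ effective. Let $P$ be nef and let $p\ge0$. Then $L=K+(p+4)A+P$ satisfies property $N_p$.*

*Proof.* Absorbing a numerically trivial bundle into $P$, we may assume that $A=H+Y$. If $Y=0$, all statements about $Y$ below are vacuous.

By Theorem 1.4, $L$ is very ample. The bundle
$$L'=L-Y=K+(p+3)A+H+P$$
is $H$-regular. Indeed, $H^1(L'-H)=0$ by Kodaira vanishing, and $H^2(L'-2H)=0$ by Observation 1.6, since $A\cdot H\ge H^2$. So Proposition 2.1 applies to $L'$, and Lemma 2.2 applies to $L$. Write
$$M=M_L,\qquad M'=M_{L'},\qquad M_Y=M_{L|_Y}.$$

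Fix $q\ge1$ and $1\le j\le p+1$. Put
$$G_u=qL-uY=K+(p+4-u)A+uH+P_q,$$
where $P_q=P+(q-1)L$ is nef. By Lemma 1.2 we have to show that $H^1(\bigwedge^jM\otimes G_0)=0$.

For $0\le u\le p$, formula (3.0.2) gives $d(L)\ge p+3$ and $d(G_u)\ge p+3$. By (2.2.1), $\bigwedge^jM|_Y$ is a direct sum of bundles $\bigwedge^iM_Y$ with $i\le j$. Hence Proposition 3.5 gives
$$H^1(Y,\textstyle\bigwedge^jM\otimes G_u|_Y)=0.$$
In view of the sequences $0\to G_{u+1}\to G_u\to G_u|_Y\to0$, it is enough to prove that
$$H^1(X,\textstyle\bigwedge^jM\otimes G)=0,\qquad\text{where } G=G_{p+1}=K+3A+(p+1)H+P_q.$$

By (2.2.2), $\bigwedge^jM$ has a filtration with quotients $\bigwedge^iM'\otimes\bigwedge^{j-i}Q$. Put
$$F=G-Y=K+2A+(p+2)H+P_q.$$
By (2.2.3), it suffices to check the following for $0\le i\le j$:
$$H^1\big(Y,\textstyle\bigwedge^iM'\otimes\bigwedge^{j-i}M_Y\otimes G\big)=0,\tag{4.1.1}$$
$$H^1\big(X,\textstyle\bigwedge^iM'\otimes F\big)=0.\tag{4.1.2}$$

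By Proposition 2.1, $M'(H)$ is globally generated. So the sheaf in (4.1.1) is a quotient of a sum of copies of $\bigwedge^{j-i}M_Y\otimes(G-iH)$. Now (3.0.2) gives
$$d(G-iH)\ge p+3-i\ge(j-i)+2.$$
Thus (4.1.1) follows from Proposition 3.5.

For $i=0$, (4.1.2) is Kodaira vanishing. Let $i\ge1$. Since $\bigwedge^iM'$ is a direct summand of $M'^{\otimes i}$, we may work with the latter. In the notation of Proposition 2.1, there is a surjection
$$W^{\otimes i}\otimes\mathcal O_X(-iH)\to M'^{\otimes i},$$
whose kernel is a quotient of a sum of copies of $\mathcal S(-(i-1)H)$. Kodaira vanishing gives $H^1(F-iH)=0$. So it remains to see that $H^2(\mathcal S\otimes(F-(i-1)H))=0$.

By Proposition 2.1, this holds if $H^2$ vanishes for the two line bundles
$$F-(i+1)H=K+2A+(p+1-i)H+P_q,$$
$$L'+F-K-(i+3)H=K+(p+5)A+(p-i)H+P+P_q.$$
Since $i\le p+1$ and $A\cdot H\ge H^2$, Observation 1.6 applies to both. □

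The hypothesis of Theorem 4.1 follows from an inequality between intersection numbers.

**Lemma 4.2.** *Let $A$ and $A_0$ be ample, and suppose that $A^2>4A\cdot(K+3A_0)$. Then $A-H$ is linearly equivalent to an effective divisor, where $H$ is the very ample divisor $K+4A_0$.*

*Proof.* The divisor $\Theta=K+3A_0$ is nef by Theorem 1.4. Put $D=A-2\Theta$, so that $A-H=K+2A_0+D$. The hypothesis gives $D^2>0$ and $D\cdot A>0$. Hence $D$ is big, and $D-E$ is ample for some effective $\mathbf Q$-divisor $E$.

Put $D'=\lceil D-E\rceil\le D$. By Theorem 1.5, the bundles $K+D'+tA_0$ have no higher cohomology for $t\ge0$. Riemann–Roch therefore gives
$$h^0(K+D'+2A_0)-h^0(K+D'+A_0)=\tfrac12A_0\cdot(\Theta+2D')>0.$$
So $K+D'+2A_0$ has a nonzero section, and so does $A-H$. □

**Corollary 4.3.** *Let $A$ be ample, and suppose that $A^2>4A\cdot(K+3A_0)$ for some ample $A_0$. Then $K+(p+4)A+P$ satisfies $N_p$ for all $p\ge0$ and all nef $P$.*

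*In particular, if every nonzero class in the real nef cone of $X$ has positive self-intersection, then Mukai's conjecture holds on $X$ for all but finitely many numerical classes of ample divisors.*

*Proof.* The first statement follows from Theorem 4.1 and Lemma 4.2.

For the second, fix $A_0$ and a norm on $\operatorname{Num}(X)\otimes\mathbf R$. By compactness, there is a constant $c>0$ such that $A^2\ge c\|A\|^2$ on the nef cone. Since $A\cdot(K+3A_0)$ is linear in $A$, the required inequality holds outside a bounded set. □

**Corollary 4.4.** *Let $A$ be any ample divisor on $X$, let $P$ be nef, and put $\tau=K\cdot A/A^2$. Then $K+mA+P$ satisfies $N_p$ for*
$$m\ge(p+4)(\lfloor4\tau\rfloor+13).$$
*In particular, if $K\cdot A\le0$, it suffices that $m\ge13(p+4)$.*

*Proof.* Put $n=\lfloor4\tau\rfloor+13$. Then $n>4(\tau+3)\ge0$, so $(nA)^2>4\,nA\cdot(K+3A)$. Apply Corollary 4.3 to the ample divisor $nA$ and the nef divisor $P+(m-(p+4)n)A$. □

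The next example shows that Theorem 4.1 cannot be obtained, even with a larger constant, by applying [EL] or [BL] to a bounded multiple of $A$.

**Example 4.5.** Let $C\subset X$ be a smooth curve of gonality $\gamma$ with $C^2=-1$. Such pairs exist in every birational class of surfaces, with $\gamma$ as large as we like: take a smooth, sufficiently ample curve on any surface and blow up the appropriate number of points on it.

Let $H$ be very ample and put
$$A=H+(H\cdot C-1)\,C.$$
Then $A\cdot C=1$, and $A$ is ample by Nakai's criterion. So Theorem 4.1 applies to $A$. However, $nA$ has degree $n$ on $C$, and therefore has base points for all $1\le n<\gamma$.

## 5. Koszul algebras

We now prove that for $p=1$ the bundles of Theorem 4.1 have Koszul section rings.

Let $L$ be a globally generated line bundle. Set $\mathcal F_0=\mathcal O_X$, and define $\mathcal F_{h+1}=M_{\mathcal F_h\otimes L}$ whenever $\mathcal F_h\otimes L$ is globally generated. We use the following criterion of Lazarsfeld.

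**Lemma 5.1** ([P], Lemma 1; see also [GP1], Lemma 5.2). *Suppose that $\mathcal F_h\otimes L$ is globally generated and that $H^1(\mathcal F_h\otimes sL)=0$, for all $h\ge0$ and $s\ge1$. Then $R(L)$ is Koszul.*

On the curve $Y$ we shall split $L$ into two base-point-free nonspecial bundles. For smooth curves this argument is that of [GP1], Theorem 5.5; see also [Po].

**Lemma 5.2.** *Let $B_1$ and $B_2$ be ample, base-point-free line bundles on a projective curve $Y$, not necessarily reduced, with $H^1(B_1)=H^1(B_2)=0$. Put $L=B_1+B_2$. Call a vector bundle $\mathcal F$ on $Y$ **good** if*
$$H^1(\mathcal F\otimes B_1)=H^1(\mathcal F\otimes B_2)=0.$$
*If $\mathcal F$ is good, then the following hold.*

(5.2.1) *$\mathcal F\otimes L$ is globally generated, and $M_{\mathcal F\otimes L}$ is good.*

(5.2.2) *$H^1(\mathcal F\otimes G)=0$ for every line bundle $G$ such that $G-B_1$ is base-point-free.*

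*Proof.* The bundle $\mathcal E=\mathcal F\otimes L$ is both $B_1$-regular and $B_2$-regular. By Theorem 1.3 it is globally generated, and $H^0(\mathcal E)\otimes H^0(B_i)\to H^0(\mathcal E\otimes B_i)$ is onto. Since $H^1(B_i)=0$, sequence (1.1) gives $H^1(M_{\mathcal E}\otimes B_i)=0$.

For (5.2.2), note that $\mathcal F\otimes G$ is a quotient of a sum of copies of $\mathcal F\otimes B_1$. □

**Theorem 5.3.** *Let $A$ be an ample divisor on $X$, numerically equivalent to $H+Y$ with $H$ very ample and $Y$ effective. Let $P$ be nef and put $L=K+5A+P$. Then $R(L)$ is Koszul.*

*Proof.* As before, we may assume that $A=H+Y$, and statements about $Y$ are vacuous if $Y=0$. The bundle $L$ is very ample. Put
$$G_0=K+4A+P,\qquad G_1=G_0-Y=K+3A+H+P.$$
Then $L-Y=G_0+H$. By (3.0.2), $d(L)$, $d(G_0)$ and $d(G_1)$ are all at least $3$.

Take a line bundle $B$ on $Y$ with $e_C(B)\in\{2,3\}$ for every $C$, and let $B_1=B_v$ for general $v$. By (3.0.1) and Corollary 3.3, the four bundles
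$$B_1,\qquad B_2=L|_Y-B_1,\qquad G_0|_Y-B_1,\qquad G_1|_Y-B_1$$
are ample and base-point-free and have no $H^1$. We use the word *good* with respect to $B_1$ and $B_2$. By (5.2.2) we have the following.

(5.3.1) If $\mathcal F$ is good on $Y$ and $T$ is a base-point-free line bundle on $X$, then $H^1(Y,\mathcal F\otimes(G+T))=0$ for $G=L,\ G_0,\ G_1$.

We prove by induction on $h$ that $\mathcal F_h$ is defined and has these three properties:

(5.3.2) $\mathcal F_h|_Y$ is good.

(5.3.3) $H^2(\mathcal F_h\otimes(K+D))=0$ for every divisor $D$ with $D\cdot H>A\cdot H$.

(5.3.4) $H^1(\mathcal F_h\otimes(G_0+T))=0$ for every base-point-free line bundle $T$.

For $h=0$ they follow from the choice of the $B_i$, Observation 1.6 and Kodaira vanishing. Assume them for $h$, and put
$$\mathcal E=\mathcal F_h\otimes L,\qquad\mathcal E'=\mathcal E(-Y)=\mathcal F_h\otimes(G_0+H).$$

The bundle $\mathcal E'$ is $H$-regular, by (5.3.4) with $T=0$ and by (5.3.3) with $D=4A-H+P$. The bundle $\mathcal E|_Y$ is globally generated by (5.2.1). So Lemma 2.2 applies. In particular $\mathcal E$ is globally generated, and $\mathcal F_{h+1}=M_{\mathcal E}$ is defined.

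Property (5.3.2) for $h+1$ follows from (2.2.1) and (5.2.1).

By (2.2.2), $\mathcal F_{h+1}$ has a filtration with the three quotients
$$M_{\mathcal E'},\qquad U\otimes\mathcal O_X(-Y),\qquad M_{\mathcal E|_Y}.\tag{5.3.5}$$
The first is a quotient of $W\otimes\mathcal O_X(-H)$ by Proposition 2.1, and the last is supported on a curve. If $D\cdot H>A\cdot H$, then $(D-H)\cdot H>0$ and $(D-Y)\cdot H>0$. Hence (5.3.3) for $h+1$ follows from Observation 1.6.

We turn to (5.3.4) for $h+1$. By (5.3.1), the restriction of $\mathcal F_{h+1}\otimes(G_0+T)$ to $Y$ has no $H^1$. So it is enough to show that $H^1(\mathcal F_{h+1}\otimes G)=0$, where
$$G=G_1+T=K+3A+H+P+T.$$
We check this on each of the quotients (5.3.5). For the third, it is (5.3.1), since $M_{\mathcal E|_Y}$ is good. For the second, it is Kodaira vanishing for $G-Y=K+2A+2H+P+T$.

For the first quotient we use the sequence of Proposition 2.1 attached to $\mathcal E'$. Kodaira vanishing gives $H^1(G-H)=0$, so we only need $H^2(\mathcal S\otimes G)=0$. Now $H^2(G-2H)=0$ by Observation 1.6. Moreover,
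$$\mathcal E'\otimes(G-K-4H)=\mathcal F_h\otimes(K+7A-2H+2P+T)$$
has no $H^2$, by (5.3.3) for $h$. Hence Proposition 2.1 gives $H^2(\mathcal S\otimes G)=0$. This completes the induction.

We have seen along the way that every $\mathcal F_h\otimes L$ is globally generated. Finally, let $s\ge1$. Since $sL-Y=G_0+H+(s-1)L$, property (5.3.4) gives $H^1(\mathcal F_h\otimes(sL-Y))=0$. By (5.3.1), the restriction of $\mathcal F_h\otimes sL$ to $Y$ has no $H^1$ either. Therefore $H^1(\mathcal F_h\otimes sL)=0$, and $R(L)$ is Koszul by Lemma 5.1. □

**Corollary 5.4.** *Let $A$ be ample and $P$ nef on $X$, and put $\tau=K\cdot A/A^2$.*

(5.4.1) *If $A^2>4A\cdot(K+3A_0)$ for some ample $A_0$, then $R(K+5A+P)$ is Koszul.*

(5.4.2) *With no condition on $A$, the ring $R(K+mA+P)$ is Koszul for all $m\ge5(\lfloor4\tau\rfloor+13)$.*

*Proof.* The first statement follows from Theorem 5.3 and Lemma 4.2. For the second, apply the first to $(\lfloor4\tau\rfloor+13)A$, as in Corollary 4.4. □
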